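\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\title{\Large\bf A short proof of the uniqueness of crossing limit cycles\\
for nonsmooth Li\'enard systems, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the uniqueness theorems of Li, Chen and Chen
[arXiv:1910.07964] for crossing limit cycles. One comparison lemma yields a
criterion for nonsmooth Li\'enard systems with any number of equilibria, and this
criterion covers both of their sufficient conditions. One of the two conditions
needs a range restriction that was left implicit, as we show by an example.
Applying the criterion to affine functions, we prove that a planar piecewise linear
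system with one switching line and no sliding set has at most one crossing limit
cycle. The argument uses no formula for the Poincar\'e half-maps and does not
separate foci, nodes and saddles. It also covers continuous systems, for which the
original proof quotes the solution of the Lum--Chua conjecture.

\vskip 0.2cm
\noindent{\bf Keywords:} comparison principle, crossing limit cycles, Li\'enard systems,
piecewise linear systems
\end{abstract}

\section{Introduction and main results}

The Li\'enard system $\dot x=F(x)-y$, $\dot y=g(x)$ is a basic model of
self-sustained oscillation, and the first question about it is how many limit
cycles it has. Many conditions for uniqueness are known in the smooth case. Those
relevant here go back to Coppel \cite{Co} and to Dumortier and Li \cite{DL}.

In models with a switch, $F'$ and $g$ may jump. We therefore consider
\begin{equation}\label{LS}
(\dot x,\dot y)=
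\begin{cases}
\big(F^+(x)-y,\ g^+(x)\big)&\text{if } x>0,\\
\big(F^-(x)-y,\ g^-(x)\big)&\text{if } x<0,
\end{cases}
\qquad F^\pm(x):=\int_0^xf^\pm(s)\,ds,
\end{equation}
where $f^\pm,g^\pm\in C^1(\mathbb R)$. Orbits cross the $y$-axis transversally
except at the origin $O$. As in \cite{LCC}, $O$ is counted as an equilibrium when
$g^+(0)g^-(0)\le0$. A {\it crossing periodic orbit} is a closed orbit that meets
the $y$-axis and avoids $O$. It is a {\it crossing limit cycle} if it is isolated
among such orbits.

Llibre, Ponce and Torres \cite{LPT} gave a uniqueness theorem for (\ref{LS}) when
$O$ is the only equilibrium. Li, Chen and Chen \cite{LCC} allowed several
equilibria and applied their theorem to piecewise linear systems. The purpose of this
paper is to obtain both results of \cite{LCC} by a shorter route. We keep the names
of their hypotheses, and theorem numbers refer to the arXiv version.
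\begin{description}
\item[(H1)] There is $x_e\ge0$ such that $(x-x_e)g^+(x)>0$ for all $x>0$, $x\ne x_e$.
\item[(H2)] $f^+>0$ on $(0,\infty)$ and $f^-<0$ on $(-\infty,0)$.
\end{description}
Under {\bf(H2)}, the function $p=F^\pm(x)$ maps the half line $\pm x\ge0$
bijectively onto an interval $[0,p^\pm)$, where $p^\pm\le\infty$. Let $x^\pm(p)$ be
the inverse functions and put
$$
\varphi(p):=\frac{g^+(x^+(p))}{f^+(x^+(p))}\quad(0<p<p^+),\qquad
\psi(p):=\frac{g^-(x^-(p))}{f^-(x^-(p))}\quad(0<p<p^-).
$$
Every condition on $\varphi$ and $\psi$ is imposed only where its terms are defined.
\begin{description}
\item[(H3)] $\varphi$ and $\psi$ have finite limits as $p\to0^+$, and
$\varphi(p)<\psi(p)$ for all small $p>0$.
\end{description}

We say that a function on an interval is {\it of type $(-,+)$} if it is nonpositive
up to some point and nonnegative after it, where either part may be empty.
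Nondecreasing functions and nonnegative functions are of this type. Everything in
this paper follows from the next criterion.

\begin{thm}\label{crit}
Assume that system {\rm(\ref{LS})} satisfies {\bf(H2)} and the following conditions:
\begin{description}
\item[(A1)] the set $\{x>0: g^+(x)>0\}$ is an interval;
\item[(A2)] $\varphi-\psi$ does not vanish identically on any interval $(0,\varepsilon)$;
\item[(A3)] there is $c\in[0,\infty]$ such that $\varphi(p)\le\psi(p)$ for $p<c$
and, for every $\mu\in(0,1]$, the function
$$
G_\mu(p):=\varphi(p)-\mu\,\psi\Big(c+\frac{p-c}{\mu}\Big),\qquad p>c,
$$
is of type $(-,+)$.
\end{description}
Then {\rm(\ref{LS})} has at most one crossing periodic orbit, and such an orbit is a
stable hyperbolic limit cycle.
\end{thm}

Taking for $c$ the point where $\varphi$ and $\psi$ agree, we get
\cite[Theorem 1.2]{LCC}.

\begin{thm}\label{uni}
Assume that system {\rm(\ref{LS})} satisfies {\bf(H1)--(H3)}, that
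$\varphi(p)=\psi(p)$ has exactly one solution $p_*>0$, and that one of the following
holds:
\begin{description}
\item[(H4)] $x^+(p_*)\ge x_e$, the function $p/\varphi(p)$ is increasing for
$p>p_*$, and $p^-\le p^+$;
\item[(H5)] $\psi'(p_2)<\varphi'(p_1)$ whenever $p_2>p_1\ge p_*$.
\end{description}
Then {\rm(\ref{LS})} has at most one crossing periodic orbit, and such an orbit is a
stable hyperbolic limit cycle.
\end{thm}

In the notation of \cite{LCC}, $x^\pm(p_*)=x^\pm_*$, $p/\varphi=F^+f^+/g^+$,
$\varphi'=K^+$ and $\psi'=K^-$. The only difference from the statement there is the
inequality $p^-\le p^+$ in {\bf(H4)}, which is automatic when $F^+$ is unbounded on
$(0,\infty)$. The proof in \cite{LCC} uses it tacitly, since it evaluates $\varphi$
at the values of $p$ taken on the left arc of the orbit. It cannot be omitted:
Remark~\ref{counter} gives a system that satisfies all the other hypotheses and has
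two crossing periodic orbits.

We apply Theorem~\ref{crit} to the piecewise linear system
\begin{equation}\label{PL}
\dot z=A^\pm z+b^\pm\quad\text{if }\pm x>0,\qquad
z=(x,y)^\top,\quad A^\pm=(a^\pm_{ij}),\quad b^\pm=(b_1^\pm,b_2^\pm)^\top.
\end{equation}
On the switching line $x=0$ the two normal velocities are
$\nu^\pm(y):=a_{12}^\pm y+b_1^\pm$. A crossing periodic orbit meets this line, and
only where $\nu^+\nu^->0$. The {\it sliding set} is the part of the line where
$\nu^+\nu^-<0$. When it is nonempty there can be three crossing limit cycles, and a
recent preprint of Xu and Yu \cite{XY} proves that three is the maximum.

For continuous systems, uniqueness was conjectured by Lum and Chua \cite{LC} and
proved by Freire, Ponce, Rodrigo and Torres \cite{FPRT}. For systems without sliding
sets and with $\det A^\pm\ne0$, it is \cite[Theorem 1.4]{LCC}. That proof
distinguishes seven sign cases and settles several of them by quoting \cite{FPRT}
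and the theorem of Medrado and Torregrosa \cite{MT}. Li, Liu and Llibre \cite{LLL}
completed another proof, organized by the types of the equilibria.

The simplest proofs known to us are those of Carmona, Fern\'andez-S\'anchez and
Novaes \cite{CFN1,CFN2}, who also obtain hyperbolicity and allow $\det A^\pm=0$.
The proof in \cite{CFN2} rests on an integral characterization of the half-maps
\cite{CF}, on their first two derivatives, and on their behavior at the origin and at
infinity. It then treats hyperbolic and nonhyperbolic cycles separately. None of
this is needed here, because the result is essentially the case $c=0$ of
Theorem~\ref{crit}.

\begin{thm}\label{linear}
If system {\rm(\ref{PL})} has no sliding set, then it has at most one crossing limit
cycle, and such a cycle is hyperbolic. For each $j\in\{1,2,3\}$ there is a
discontinuous system {\rm(\ref{PL})}, with $\det A^\pm\ne0$ and no sliding set, that
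has a crossing limit cycle surrounding exactly $j$ equilibria.
\end{thm}

The folding $p=F^\pm(x)$, the equality of the two folded areas, and the idea of
shrinking one arc by a homothety come from the method of \cite{Co,DL}, as used in
\cite{LPT,LCC}. The simplification has three sources.
\begin{itemize}
\item One monotonicity formula for squared speeds (Lemma~\ref{comp}) replaces the
study of how the folded arcs intersect. It shows at once which arc reaches farther
and that the cycle is stable.
\item The center $c$ of the homothety is left free. With $c=0$ the hypothesis on two
affine functions is just an ordering of their slopes, which a symmetry provides.
\item Equilibria lying between two cycles are handled by extending a half-map to a
$C^1$ function. This replaces the nonsmooth Poincar\'e--Bendixson theorem and the
stability theory of homoclinic loops used in \cite{LCC}.
\end{itemize}
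We quote only the Jordan curve theorem, Liouville's formula and the classical
Poincar\'e--Bendixson theorem.

Section 2 contains the proofs of Theorems~\ref{crit} and \ref{uni}. Section 3 is
devoted to system (\ref{PL}) and the proof of Theorem~\ref{linear}.

\section{Proofs of Theorems~\ref{crit} and \ref{uni}}

We begin with the shape of a crossing periodic orbit. No hypothesis is needed for this.

\begin{lm}\label{geo}
A crossing periodic orbit $\Gamma$ of {\rm(\ref{LS})} consists of an arc $\Gamma^+$
in $x\ge0$ from $(0,y_1)$ to $(0,y_2)$, where $y_1<0<y_2$, and an arc $\Gamma^-$ in
$x\le0$ going back. Each arc $\Gamma^\pm$ meets the curve $y=F^\pm(x)$ at exactly one
point, its turning point, and $\pm g^\pm>0$ there.
\end{lm}

\begin{proof}
The two open halves of the $y$-axis are transversals, so by the Jordan curve theorem
$\Gamma$ meets each of them once. Where $\dot x=0$ on $\Gamma^+$ we have
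$\ddot x=-g^+(x)\ne0$, since $\Gamma$ contains no equilibrium. Hence the zeros of
$\dot x$ are alternately maxima and minima of $x(t)$. Suppose that there is a
minimum, and let $m>0$ be the value of the first one. The arc from the first passage
through $x=m$ to this minimum, closed up by a vertical segment, bounds a region in
$x\ge m$. The flow crosses the segment inwards, so $\Gamma$ never returns to the
axis, which is absurd. Thus $\dot x$ has a single zero, a maximum of $x(t)$, and
$g^+>0$ there. The left arc is treated in the same way.
\end{proof}

Now assume {\bf(H2)}, and let $h$ and $k$ be the values of $p$ at the turning points
of $\Gamma^+$ and $\Gamma^-$. Each arc has a branch below the curve $y=F^\pm(x)$,
labelled $\sigma=1$, and a branch above it, labelled $\sigma=-1$. We regard the speed
$|\dot x|=\sigma(p-y)$ on a branch as a function of $p$. It is denoted by $u_\sigma$
on the right, where $0\le p\le h$, and by $v_\sigma$ on the left, where $0\le p\le k$.
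These functions are continuous, and they are positive except that
$u_\sigma(h)=v_\sigma(k)=0$. Since $(p-y)\,dy/dp$ equals $\varphi$ on the right and
$\psi$ on the left,
\begin{equation}\label{ode}
u_\sigma u_\sigma'=\sigma u_\sigma-\varphi,\qquad
v_\sigma v_\sigma'=\sigma v_\sigma-\psi,\qquad u_\sigma(0)=v_\sigma(0).
\end{equation}
Subtracting the equations for the two values of $\sigma$ and integrating, we get the
equality of areas
\begin{equation}\label{area}
\int_0^h(u_1+u_{-1})\,dp=\frac{y_2^2-y_1^2}{2}=\int_0^k(v_1+v_{-1})\,dp.
\end{equation}
Moreover $|dp|=|f^\pm|\,|\dot x|\,dt$, so the finite numbers
$T^\pm:=\int_{\Gamma^\pm}|f^\pm|\,dt$ are given by
\begin{equation}\label{time}
T^+=\sum_{\sigma=\pm1}\int_0^h\frac{dp}{u_\sigma},\qquad
T^-=\sum_{\sigma=\pm1}\int_0^k\frac{dp}{v_\sigma}.
\end{equation}

\begin{lm}\label{comp}
Let $u,v$ be continuous on $[\alpha,\beta]$, with $u(\alpha)\ge v(\alpha)$. Suppose
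that on $(\alpha,\beta)$ they are positive, $1/u$ is integrable, and
$$uu'=\sigma u-\varphi_1,\qquad vv'=\sigma v-\varphi_2.$$
Then $u\ge v$ on $[\alpha,\beta]$ in each of the following cases:
\begin{description}
\item[\rm(i)] $\varphi_1\le\varphi_2$;
\item[\rm(ii)] $\varphi_1-\varphi_2$ is of type $(-,+)$ and $u(\beta)\ge v(\beta)$.
\end{description}
\end{lm}

\begin{proof}
Put $\Lambda(p):=\int_\alpha^p2\sigma/(u+v)$ and $W:=(u^2-v^2)e^{-\Lambda}$. Then
$W$ is continuous on $[\alpha,\beta]$ and
$$W'=-2(\varphi_1-\varphi_2)e^{-\Lambda}.$$
In case (i), $W$ is nondecreasing and $W(\alpha)\ge0$. In case (ii), $W$ is first
nondecreasing and then nonincreasing, and it is nonnegative at both ends. In both
cases $W\ge0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{crit}}]
{\bf Step 1.} {\it Every crossing periodic orbit satisfies $T^+<T^-$.}

Let $\ell:=\min\{h,k\}$. We first observe that
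\begin{equation}\label{not}
\text{the inequalities } u_1\ge v_1 \text{ and } u_{-1}\ge v_{-1}
\text{ cannot both hold on all of } [0,\ell].
\end{equation}
Indeed, they would force $k\le h$, because $u_\sigma(h)=0$. Then (\ref{area}) would
give $h=k$ and $u_\sigma\equiv v_\sigma$. By (\ref{ode}) we would have
$\varphi\equiv\psi$ on $(0,h)$, contrary to {\bf(A2)}.

By {\bf(A3)} and Lemma~\ref{comp}(i), $u_\sigma\ge v_\sigma$ on $[0,\min\{c,\ell\}]$.
Hence $c<\ell$ by (\ref{not}). We shrink the part $p\ge c$ of the left arc so that it
ends at $\ell$, by setting
$$
\mu:=\frac{\ell-c}{k-c}\in(0,1],\qquad
w_\sigma(p):=\mu\,v_\sigma\Big(c+\frac{p-c}{\mu}\Big)\quad(c\le p\le\ell).
$$
Then $w_\sigma w_\sigma'=\sigma w_\sigma-\mu\psi(c+(p-c)/\mu)$, and at the two ends
$$
u_\sigma(c)\ge v_\sigma(c)\ge w_\sigma(c),\qquad u_\sigma(\ell)\ge0=w_\sigma(\ell).
$$
Since $G_\mu$ is of type $(-,+)$, Lemma~\ref{comp}(ii) gives $u_\sigma\ge w_\sigma$
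on $[c,\ell]$. By (\ref{not}), $\mu\ne1$. Therefore $\ell=h<k$ and
$u_\sigma(c)>w_\sigma(c)$, and so
$$
\int_0^h\frac{dp}{u_\sigma}<\int_0^c\frac{dp}{v_\sigma}+\int_c^h\frac{dp}{w_\sigma}
=\int_0^k\frac{dp}{v_\sigma}.
$$
Summing over $\sigma$ and using (\ref{time}), we obtain $T^+<T^-$.

\medskip
{\bf Step 2.} {\it Stability and uniqueness.}

Let $R$ and $L$ be the half-maps from the positive to the negative $y$-axis given by
the backward flow in $x>0$ and by the forward flow in $x<0$. On both half axes we use
the coordinate $\xi=y^2/2$, so that $d\xi$ is the flux of the vector field. By
Liouville's formula, the derivative of a transition map in flux coordinates is the
exponential of the integral of the divergence along the orbit. The divergence is
$f^\pm$, so
\begin{equation}\label{der}
R'=e^{-T^+},\qquad L'=e^{-T^-},
\end{equation}
where $T^\pm(\xi)$ is the integral of $|f^\pm|\,dt$ over the corresponding arc.
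Crossing periodic orbits correspond to the solutions of $R=L$. At such a solution the
return map $R^{-1}\circ L$ has derivative $e^{T^+-T^-}<1$, so the orbit is stable and
hyperbolic.

Suppose that there are two crossing periodic orbits. Both surround $O$, so they bound
a closed annulus. Let $\mathcal A^\pm$ be its parts in $\pm x\ge0$, and let
$I=[\xi_1,\xi_2]$ and $J$ be its intersections with the positive and the negative
$y$-axis. Orbits enter and leave $\mathcal A^\pm$ only through $I$ and $J$.

The curve $y=F^+(x)$ meets $\mathcal A^+$ in the piece between the two turning points,
where $g^+>0$ by Lemma~\ref{geo} and {\bf(A1)}. Thus the simply connected compact set
$\mathcal A^+$ contains no equilibrium. By the Poincar\'e--Bendixson theorem it
contains no half-orbit, so $R$ is defined on all of $I$.

The set $\mathcal A^-$ may contain equilibria. Hence $L$ is defined only on a
relatively open set $U\subset I$, which contains $\xi_1$ and $\xi_2$. It is increasing
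on $U$, because orbits do not cross. Put $T^-:=\infty$ on $I\setminus U$. We need two
facts.
\begin{description}
\item[\rm(a)] {\it The function $e^{-T^-}$ is continuous on $I$.} An orbit starting in
$I\setminus U$ stays in $\mathcal A^-$. Its $\omega$-limit set misses the transversals
$I$ and $J$, so it is a compact subset of $x<0$. Hence
$\int_0^\infty|f^-|\,dt=\infty$ along the orbit. By continuous dependence, $T^-$ tends
to $\infty$ at its starting point.
\item[\rm(b)] {\it The set $N:=J\setminus L(U)$ has Lebesgue measure $|N|=0$.} The
backward orbits of the points of $N$ stay in $\mathcal A^-$ and never return to $J$.
The backward flow expands area, so in time $t$ they sweep out an area of at least
$t|N|$. But $\mathcal A^-$ is bounded.
\end{description}
By (b) and (\ref{der}), for every $\xi\in U$ we have
$$
L(\xi)-L(\xi_1)=\big|L(U\cap[\xi_1,\xi])\big|=\int_{\xi_1}^{\xi}e^{-T^-(s)}\,ds.
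$$
By (a), this formula extends $L$ to a $C^1$ function on $I$, with $L'=0$ outside $U$.

The $C^1$ function $R-L$ has derivative $e^{-T^+}-e^{-T^-}$. This is positive at the
zeros of $R-L$ in $U$, by Step 1, and at all points outside $U$. A function on an
interval whose derivative is positive at each of its zeros has at most one zero.
Since $R-L$ vanishes at $\xi_1$ and at $\xi_2$, we have a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{uni}}]
Conditions {\bf(A1)} and {\bf(A2)} follow from {\bf(H1)} and {\bf(H3)}. We have
$\varphi<\psi$ on $(0,p_*)$, and $\varphi-\psi$ has a constant sign for $p>p_*$. If
this sign is negative, {\bf(A3)} holds with $c=\infty$. Otherwise take $c=p_*$, so
that $G_1>0$. For $\mu<1$ and $p>c$ write $q:=c+(p-c)/\mu$, and note that
$\mu q<p<q$.

Under {\bf(H5)} we have $G_\mu'(p)=\varphi'(p)-\psi'(q)>0$. Under {\bf(H4)}, the
function $\varphi(p)/p$ is positive and decreasing for $p>c$, and $\varphi(q)$ is
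defined because $q<p^-\le p^+$. Hence
$$
\mu\psi(q)<\mu\varphi(q)\le\mu q\,\frac{\varphi(p)}{p}<\varphi(p),
$$
that is, $G_\mu>0$. In both cases {\bf(A3)} holds, and Theorem~\ref{crit} applies.
\end{proof}

\begin{rmk}\label{rest}
The other two theorems of \cite{LCC} on system (\ref{LS}) are by-products. Under
{\bf(H1)--(H3)}, Lemma~\ref{geo} shows that $\Gamma$ surrounds $O$ and
$(x_e,F^+(x_e))$ counterclockwise. By Lemma~\ref{comp}(i) and (\ref{not}),
$\varphi-\psi$ changes sign in $(0,\ell)$. This is \cite[Theorem 1.1]{LCC}. If instead
$\varphi\equiv\psi$, the two subsystems have the same orbits in the $py$-plane, so
all orbits near a crossing periodic orbit are closed. This is \cite[Theorem 1.3]{LCC}.
\end{rmk}

\begin{rmk}\label{counter}
If $p^-\le p^+$ is deleted from {\bf(H4)}, the proof above still applies to the orbits
with $k<p^+$. The following example, which is not used elsewhere, shows that the full
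conclusion fails. Let $\omega$ be smooth, with $\omega=0$ on $(-\infty,7/4]$ and
$\omega'>0$ on $(7/4,\infty)$. For $n\ge2$ and $\varepsilon>0$ put
$\rho(x):=\frac74(1-e^{-x})$, $V_n(s):=1-e^{-ns}+n\omega(s)$ and
$$
F^+=\varepsilon\rho,\qquad g^+=\rho',\qquad
F^-(x)=-\varepsilon x,\qquad g^-(x)=-V_n'(-x).
$$
Then $p^+=7\varepsilon/4$ and $p^-=\infty$. On $(0,p^+)$ we have
$\varphi=1/\varepsilon$ and $\psi=ne^{-np/\varepsilon}/\varepsilon$. So
{\bf(H1)--(H3)} hold with $x_e=0$, the solution $p_*$ is unique, and the first two
conditions of {\bf(H4)} hold.

For $\varepsilon=0$ and large $n$, the energy levels $y^2/2+\int_0^xg^\pm=E$ with
$1\le E\le17/10$ are crossing periodic orbits. For small $\varepsilon$, the energy
gained in one turn is $\int F^\pm dy$. By Green's formula this equals
$2\sqrt2\,\varepsilon M_n(E)+o(\varepsilon)$, where
$$
M_n(E)=\int_0^E\!\sqrt{E-s}\,ds-\int_0^\infty\!\sqrt{\max\{E-V_n(s),0\}}\,ds
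\ \xrightarrow[n\to\infty]{}\ \frac23E^{3/2}-\frac74\sqrt{E-1}.
$$
The limit is positive at $E=1$, negative at $E=3/2$ and positive at $E=17/10$. Taking
first $n$ large and then $\varepsilon$ small, we get at least two crossing periodic
orbits.
\end{rmk}

\section{Application to piecewise linear systems}

We first bring (\ref{PL}) to the Li\'enard form of Freire, Ponce and Torres
\cite{FPT}. Assume that (\ref{PL}) has no sliding set and has a crossing periodic
orbit. This orbit crosses the switching line in both directions, so the affine
functions $\nu^\pm$ are nonconstant. Since $\nu^+\nu^-\ge0$ everywhere, each is a
positive multiple of the other. After multiplying the left vector field by a positive
constant, we have $\nu^+=\nu^-=:\nu$.

Now take $a_{22}^\pm x-\nu(y)$ as the new ordinate in $\pm x\ge0$. This change is a
homeomorphism of the plane and is affine on each half plane. It transforms (\ref{PL})
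into
\begin{equation}\label{CF}
\dot x=\tau^\pm x-y,\qquad \dot y=d^\pm x-r^\pm\qquad\text{if }\pm x>0,
\end{equation}
where $\tau^\pm=\operatorname{tr}A^\pm$, $d^\pm=\det A^\pm$ and
$r^\pm=a_{12}^\pm b_2^\pm-a_{22}^\pm b_1^\pm$. This is a system of the form
(\ref{LS}). In each half plane the derivative of
$\dot x^2/2+d^\pm x^2/2-r^\pm x$ is $\tau^\pm\dot x^2$. Hence an arc in $\pm x\ge0$
that starts at $(0,y_{\rm in})$ and ends at $(0,y_{\rm out})$ satisfies
\begin{equation}\label{energy}
y_{\rm out}^2-y_{\rm in}^2=2\tau^\pm\int\dot x^2\,dt.
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{linear}}]
{\bf Step 1.} {\it Uniqueness and hyperbolicity.}

Let $\Gamma$ be a crossing limit cycle of (\ref{CF}). Applying (\ref{energy}) to its
two arcs, we see that either $\tau^+=\tau^-=0$ or $\tau^+\tau^-<0$. In the first case
(\ref{energy}) shows that all orbits near $\Gamma$ are closed, which is impossible.
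So $\tau^+\tau^-<0$.

Two changes preserve the form of (\ref{CF}). The change $(x,y)\mapsto(-x,-y)$
exchanges $(\tau^+,d^+)$ with $(\tau^-,d^-)$. The change $(y,t)\mapsto(-y,-t)$
reverses the signs of both traces and keeps $d^\pm$. We may therefore assume that
\begin{equation}\label{norm}
\frac{d^+}{(\tau^+)^2}\ge\frac{d^-}{(\tau^-)^2},\qquad \tau^+>0>\tau^-.
\end{equation}
Then {\bf(H2)} holds, and
$$
\varphi(p)=\frac{d^+}{(\tau^+)^2}\,p-\frac{r^+}{\tau^+},\qquad
\psi(p)=\frac{d^-}{(\tau^-)^2}\,p-\frac{r^-}{\tau^-}.
$$
Condition {\bf(A1)} holds because $g^+$ is affine. Since $\Gamma$ is isolated,
$\varphi\not\equiv\psi$ by Remark~\ref{rest}, and this gives {\bf(A2)}. With $c=0$,
the function $G_\mu(p)=\varphi(p)-\mu\psi(p/\mu)$ is affine, and its slope is
nonnegative by (\ref{norm}). This gives {\bf(A3)}. By Theorem~\ref{crit}, $\Gamma$ is
hyperbolic and is the only crossing periodic orbit.

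\medskip
{\bf Step 2.} {\it Examples.}

We take the right system from the example in \cite{LCC} and fit the left system to
it. Consider
$$
(\dot x,\dot y)=
\begin{cases}
(2x-y,\ 2x-2)&\text{if }x>0,\\
(-2\gamma x-y,\ (1+\gamma^2)x-\chi)&\text{if }x<0.
\end{cases}
$$
For small $|\chi|$ this system is discontinuous, has no sliding set, and has nonzero
determinants. The right system has an unstable focus at $(1,2)$. Its orbit from
$(0,-1)$ therefore returns to the axis at a point $(0,y_2)$, and $y_2>1$ by
(\ref{energy}). Choose $\gamma:=\pi^{-1}\ln y_2>0$.

For $\chi=0$ the left system is linear with eigenvalues $-\gamma\pm i$. It carries
$(0,y_2)$ to $(0,-e^{-\gamma\pi}y_2)=(0,-1)$ in time $\pi$, so we have a crossing
periodic orbit. Here $\varphi(0)=-1\ne0=\psi(0)$, so the argument of Step 1 shows that
the orbit is hyperbolic. It therefore persists for small $|\chi|$.

By Lemma~\ref{geo} this cycle surrounds $O$ and $(1,2)$. The origin is an equilibrium
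exactly when $g^+(0)g^-(0)=2\chi\le0$. The equilibrium of the left system is close to
$O$, and it lies in $x<0$ exactly when $\chi<0$. Hence the cycle surrounds one, two or
three equilibria according as $\chi>0$, $\chi=0$ or $\chi<0$.
\end{proof}

\begin{rmk}
For system (\ref{CF}) the argument given for $\mathcal A^+$ in Section 2 applies to
$\mathcal A^-$ as well. Thus $U=I$, and facts (a) and (b) are not needed for
Theorem~\ref{linear}.

The stability rule of \cite{CFN2} for (\ref{CF}) also follows. Statement (\ref{not})
remains true when $u$ and $v$ are exchanged, so by Lemma~\ref{comp}(i) the function
$\varphi-\psi$ takes both signs on $(0,\ell)$. Under (\ref{norm}) this forces
$\varphi(0)<\psi(0)$, that is, $r^+\tau^--r^-\tau^+<0$. The first change in Step 1
preserves this quantity and the stability of the cycle, and the second reverses both.
So a crossing limit cycle of (\ref{CF}) is stable if $r^+\tau^--r^-\tau^+<0$ and
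unstable if $r^+\tau^--r^-\tau^+>0$, and equality cannot occur.
\end{rmk}

\begin{thebibliography}{99}
\small

\bibitem{CF} V. Carmona, F. Fern\'andez-S\'anchez, Integral characterization for
Poincar\'e half-maps in planar linear systems, {\it J. Differential Equations}
{\bf 305} (2021), 319--346.

\bibitem{CFN1} V. Carmona, F. Fern\'andez-S\'anchez, D. D. Novaes, A new simple proof
for Lum--Chua's conjecture, {\it Nonlinear Anal. Hybrid Syst.} {\bf 40} (2021), 100992.

\bibitem{CFN2} V. Carmona, F. Fern\'andez-S\'anchez, D. D. Novaes, Uniqueness and
stability of limit cycles in planar piecewise linear differential systems without
sliding region, {\it Commun. Nonlinear Sci. Numer. Simul.} {\bf 123} (2023), 107257;
arXiv:2207.14634.

\bibitem{Co} W. A. Coppel, Some quadratic systems with at most one limit cycle,
{\it Dynamics Reported} {\bf 2} (1989), 61--88.

\bibitem{DL} F. Dumortier, C. Li, On the uniqueness of limit cycles surrounding one or
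more singularities for Li\'enard equations, {\it Nonlinearity} {\bf 9} (1996),
1489--1500.

\bibitem{FPRT} E. Freire, E. Ponce, F. Rodrigo, F. Torres, Bifurcation sets of
continuous piecewise linear systems with two zones, {\it Internat. J. Bifur. Chaos}
{\bf 8} (1998), 2073--2097.

\bibitem{FPT} E. Freire, E. Ponce, F. Torres, Canonical discontinuous planar piecewise
linear systems, {\it SIAM J. Appl. Dyn. Syst.} {\bf 11} (2012), 181--211.

\bibitem{LLL} S. Li, C. Liu, J. Llibre, The planar discontinuous piecewise linear
refracting systems have at most one limit cycle, {\it Nonlinear Anal. Hybrid Syst.}
{\bf 41} (2021), 101045.

\bibitem{LCC} T. Li, H. Chen, X. Chen, Crossing limit cycles of nonsmooth Li\'enard
systems and applications, arXiv:1910.07964 (2019). Journal version: Crossing periodic
orbits of nonsmooth Li\'enard systems and applications, {\it Nonlinearity} {\bf 33}
(2020), 5817--5838.

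\bibitem{LPT} J. Llibre, E. Ponce, F. Torres, On the existence and uniqueness of limit
cycles in Li\'enard differential equations allowing discontinuities,
{\it Nonlinearity} {\bf 21} (2008), 2121--2142.

\bibitem{LC} R. Lum, L. O. Chua, Global properties of continuous piecewise linear
vector fields. Part I: Simplest case in $\mathbb R^2$, {\it Internat. J. Circuit
Theory Appl.} {\bf 19} (1991), 251--307.

\bibitem{MT} J. C. Medrado, J. Torregrosa, Uniqueness of limit cycles for sewing
planar piecewise linear systems, {\it J. Math. Anal. Appl.} {\bf 431} (2015), 529--544.

\bibitem{XY} Z. Xu, J. Yu, A sharp bound of crossing limit cycle for planar piecewise
linear systems with a straight switching line, arXiv:2610.39490 (2026).

\end{thebibliography}
\end{document}
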